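\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\bT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ms}{ss}

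\begin{document}

\title[Very affine hypersurfaces and root stacks]{Very affine hypersurfaces and the square root of the toric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gammage and Shende identified the wrapped Fukaya category of a hypersurface in $(\CC^\times)^n$ with the category of coherent sheaves on the boundary of a smooth quasiprojective toric stack. We give a shorter proof, which works directly with the Stein structure of the hypersurface.

There are three steps. Taking the absolute values of the monomials as a K\"ahler potential, we find the skeleta of all fibers over the unit circle with one explicit Lyapunov function. Placing stops at two opposite fibers, we express the Fukaya category of a fiber as the kernel of a stop removal. On the mirror, this stop removal takes the even part of a sheaf on the square root stack along the boundary, and its kernel is the category of coherent sheaves on the boundary.
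\end{abstract}

\maketitle

\section{Introduction}

A toric boundary is singular, and so is the skeleton of its mirror. The natural response is to take both apart. Gammage and Shende \cite{GS} cut the hypersurface into pairs of pants in order to find its skeleton. They then cover the skeleton by mirrors of toric strata, match the restriction functors on the two sides, and glue.

Here we leave both in one piece, and recover each from the space around it. Given a divisor, adjoin a square root $y$ of its equation. A $\ZZ/2$-graded module with no even part is killed by $y$, and so is just a sheaf on the divisor. Given a fiber of a superpotential, stop the wrapping at two copies of it. The Fukaya category of the fiber consists of the objects which die when one copy is removed.

In toric mirror symmetry these are the same construction. This comes down to two facts:
\begin{enumerate}
\item The skeleta of the fibers over $1$ and $-1$ both lie in the mirror skeleton of one smooth toric stack, obtained by doubling every ray generator.
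\item Removing the rest of that skeleton is mirror to discarding some graded pieces of a module over the Cox ring.
\end{enumerate}
From them we deduce the main theorem of \cite{GS}.

\begin{theorem}\label{main}
Fix the following:
\begin{itemize}
\item dual lattices $M$ and $N$;
\item a lattice polytope $\Delta\subset N_\RR$ containing the origin;
\item a regular star-shaped triangulation of $\Delta$, with stacky fan $\Sigma$.
\end{itemize}
Let $\bT_\Sigma$ be the associated smooth toric stack and $\partial\bT_\Sigma$ its boundary divisor. There is a Laurent polynomial $W$ on $M\otimes\CC^\times$ with Newton polytope $\Delta$ whose general fiber $F_W$, with its Stein Liouville structure, satisfies
$$\Coh(\partial\bT_\Sigma)\cong\Fuk(F_W).$$
\end{theorem}

The origin may lie on the boundary of $\Delta$, and $\Delta$ need not have full dimension. Regularity means that $\bT_\Sigma$ is quasiprojective. It is the standing hypothesis of \cite{GS} (see the abstract and Section 2.5 there), although the wording of their theorem leaves it implicit. The further hypothesis of perfect centeredness, used in \cite{GS} and removed by Zhou \cite{Z}, does not arise.

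Fact (1) is proved in Section \ref{sec:skeleta}, by a computation with no induction on dimension and no pants decomposition. Fact (2) is proved in Section \ref{sec:root}. It uses the coherent-constructible correspondence for smooth toric stacks, of which Section \ref{sec:ccc} contains a short proof. From Floer theory we need only four general theorems, stated in Section \ref{sec:stops}. We do not use microlocal sheaves on a skeleton, their comparison with Fukaya categories of Weinstein manifolds, or descent for ind-coherent sheaves.

\section{Two stops and a square root}

\subsection{An illustration}

Take $\bT_\Sigma=\mathbb A^1$ and $W=z$. The cylinder with one stop has as its Fukaya category the modules over $k[x]$. Adding a second stop on the same end gives the $\ZZ/2$-graded modules over $k[y]$, where $y^2=x$. Removing it again takes the even part of a module. The kernel consists of the odd modules, on which $y$ acts by zero. These are the sheaves on the point $\partial\mathbb A^1$.

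For $\mathbb A^2$, a fiber is a pair of pants, whose skeleton is two circles joined by an interval. Two fibers give four circles and two intervals. Adding two more intervals gives the mirror skeleton of $[\mathbb A^2/\mu_2^2]$, whose category consists of $(\ZZ/2)^2$-graded modules over $k[y_1,y_2]$. Deleting the extra intervals discards the degrees $(0,1)$ and $(1,0)$, leaving graded modules over $k[x_1,x_2,y]/(y^2-x_1x_2)$. The odd ones are the sheaves on the node $x_1x_2=0$.

\subsection{Stops and partially wrapped Fukaya categories}\label{sec:stops}

Coefficients $k$ are a field or $\ZZ$. Categories are dg categories, and functors between them are derived. We write $\Coh$ for the bounded derived category of coherent sheaves, and $\Fuk$ for the idempotent-complete pretriangulated closure of the (partially) wrapped Fukaya category.

Let $T=M_\RR/M$, so that $T^*T=T\times N_\RR$. A \emph{Liouville hypersurface} is a compact hypersurface with boundary in $S^*T$ on which some contact form restricts to a Liouville domain structure. Its \emph{skeleton} is the set of points which never leave it under the Liouville flow. Gradings and orientations are always those induced by the cotangent fibers. We use the following results of Ganatra, Pardon and Shende.

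\begin{itemize}
\item[(F1)] \emph{Invariance} \cite[\S1.1]{GPS2}. Deforming a Liouville domain $F$ does not change $\Fuk(F)$. Deforming a Liouville hypersurface $F$, or shrinking it to its skeleton, does not change $\Fuk(T^*T,F)$. The latter equivalences commute with forgetting a component of the stop.
\item[(F2)] \emph{Stop removal} \cite[Thm.~1.20]{GPS2}. Let $\Lambda'\subset\Lambda$ be closed, with $\Lambda\setminus\Lambda'$ mostly Legendrian (for instance subanalytic isotropic, or the skeleton of a generic Weinstein hypersurface). Then $\Fuk(T^*T,\Lambda)\to\Fuk(T^*T,\Lambda')$ is the idempotent-completed quotient by the linking disks at the smooth Legendrian points of $\Lambda\setminus\Lambda'$.
\item[(F3)] \emph{Doubling} \cite[Ex.~10.7, Thm.~1.13]{GPS2}. If $F^+$ is a small positive Reeb pushoff of a Liouville hypersurface $F$, then $\Fuk(F)\to\Fuk(T^*T,F\sqcup F^+)$ is fully faithful. If $F$ is generic Weinstein, its cocores generate $\Fuk(F)$ and are sent to the linking disks of its skeleton.
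\item[(F4)] \emph{Sheaves} \cite[Thm.~1.1]{GPS3}. For closed subanalytic isotropic $\Lambda\subset S^*T$, the category $\Fuk(T^*T,\Lambda)^\op$ is equivalent to the compact objects among sheaves on $T$ with microsupport at infinity in $\Lambda$. The linking disk at a smooth point corepresents the microstalk there.
\end{itemize}

\begin{lemma}\label{lem:kernel}
Let $F_c$, for $c\in\CC$ with $|c|=1$, be a smooth family of disjoint Liouville hypersurfaces, moving transversally in the Reeb direction as $\arg c$ increases. If $F_{-1}$ is a Stein domain, then $\Fuk(F_{-1})$ is the kernel of
$$\Fuk(T^*T,F_1\sqcup F_{-1})\to\Fuk(T^*T,F_1).$$
\end{lemma}

\begin{proof}
Put $F=F_{-1}$, with Liouville form $\lambda$. In the coordinates given by the Reeb flow from $F$, the graph of a $C^1$-small function $g$ is a Liouville hypersurface with form $\lambda+dg$. Slide $F_1$ through the family until it is, after a small adjustment of its boundary, the graph of a small positive function. Then move it linearly to $F^+$. A much smaller graph deforms $F$ to a generic Weinstein domain. By (F1), these moves do not change the kernel. By (F2), the kernel is now the thick subcategory generated by the linking disks of the skeleton of $F$. By (F3), this is $\Fuk(F)$.
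\end{proof}

\subsection{Proof of Theorem \ref{main}}

We assume $\Delta\neq\{0\}$. Let $b_i$, $i\in I$, be the nonzero vertices of the triangulation, and identify a cone of $\Sigma$ with its set of indices. Each $b_i$ is a character $e_i:T\to U(1)$. For $|c|=1$ put
$$\LL^c=\bigcup_{\sigma\in\Sigma}\{\theta\in T: e_i(\theta)=c\text{ for all }i\in\sigma\}\times\sigma\ \subset T^*T,$$
and let $\Lambda^c\subset S^*T$ be its boundary at infinity. We write $\Lambda^\pm$ when $c=\pm1$. Up to sign, $\LL^1$ is the skeleton of \cite{FLTZ,FLTZ2}. Let $Y\to\bT_\Sigma$ be the square root stack along the whole divisor $\partial\bT_\Sigma$. The proof is summarized by a diagram in which each row exhibits a kernel:
$$
\begin{tikzcd}
\Fuk(F_W)^\op\ar[r,hook]\ar[d,dashed] & \Fuk(T^*T,\Lambda^+\sqcup\Lambda^-)^\op\ar[r]\ar[d,"\cong"] & \Fuk(T^*T,\Lambda^+)^\op\ar[d,"\cong"]\\
\Coh(\partial\bT_\Sigma)\ar[r,hook] & \Coh(Y)\ar[r,"\mathrm{even}"] & \Coh(\bT_\Sigma).
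\end{tikzcd}
$$

\begin{quote}\bf
A circle of Stein fibers of $W$ forms a family as in Lemma \ref{lem:kernel}. It deforms, through such families, to one whose skeleta are the $\Lambda^c$ (Prop.~\ref{prop:family}, Thm.~\ref{thm:skeleton}).
\end{quote}
With Lemma \ref{lem:kernel} and (F1), this gives the top row.

\begin{quote}\bf
The two solid vertical equivalences exist, and the right square commutes (Thm.~\ref{thm:quotient}). The kernel of the even part functor is $\Coh(\partial\bT_\Sigma)$ (Prop.~\ref{prop:odd}).
\end{quote}
Hence $\Fuk(F_W)^\op\cong\Coh(\partial\bT_\Sigma)$. The boundary is Gorenstein, so $\mathcal Hom(-,\cO)$ identifies $\Coh(\partial\bT_\Sigma)$ with its opposite. It remains to prove the statements in bold. \qed

\subsection{Related work}

The skeleton was found topologically in \cite{RSTZ}, and symplectically by Nadler \cite{N} for pants and in \cite{GS,Z} in general. These symplectic arguments rest on the tropical localization of Mikhalkin and Abouzaid \cite{M,A}. We too turn off small monomials, but do so with a single convolution in momentum coordinates. The use of a nonstandard potential and its Legendre transform, and the skeleta with phases, come from Zhou \cite{Z}. Mollified piecewise linear functions on a fan play a similar role in work of Hanlon \cite{H}. The Liouville form in \cite{GS} lives on the localized hypersurface. Hu and Shende \cite{HS} show that its Fukaya category agrees with the Stein one, and report a formalized proof that the two structures are deformation equivalent. Thus the Stein form of Theorem \ref{main} is known, and our contribution is the proof.

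Theorem \ref{thm:ccc} is due to Kuwagaki \cite{Ku}, following \cite{B,FLTZ,FLTZ2,Tr}; see \cite{Sh} for another proof. We use Bondal's formula for the stalks, the computation of morphisms from \cite{FLTZ}, and a convolution argument of the kind found in \cite{Ku,BH}. For toric varieties, Hanlon and Hicks \cite{HH} matched linking disks with line bundles on strata.

Doubling a stop is an idea from \cite{GPS2,Sy}. Proposition \ref{prop:odd} is one half of the semiorthogonal decomposition of a root stack \cite{IU,BD}, which is given an A-side interpretation through perverse schobers in \cite{GLO}. Lekili and Polishchuk \cite{LP,LP2} treat curves and pants by adding stops and matching their removal with an algebraic localization, and Section \ref{sec:root} is in the same spirit. We have not seen the comparison of two fibers with a square root stack used to prove Theorem \ref{main}.

\section{Toric geometry}

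\subsection{Fans from triangulations}

Each $u\in|\Sigma|$ is uniquely a sum $\sum p_i(u)b_i$ with nonnegative coefficients supported on a cone. Since the triangulation is star-shaped, $|\Sigma|$ is the convex cone generated by $\Delta$, and $\Delta=\{\sum p_i\le1\}$. Regularity provides heights $h_i$ for which $\sum h_ip_i$ is convex, with the maximal cones as its domains of linearity.

The following lemma lets us treat all polytopes at once. When the origin is an interior point of $\Delta$, one takes $J=I$.

\begin{lemma}\label{lem:complete}
The data $(b_i,h_i)_{i\in I}$ extend to data $(b_j,h_j)_{j\in J}$, with the $b_j$ rational generators of the rays of a complete simplicial fan $\overline\Sigma$, so that:
\begin{enumerate}
\item $\Sigma$ consists of the cones of $\overline\Sigma$ whose indices all lie in $I$;
\item if $P\subset J$ is a minimal set which is not a cone, then $v_P=\sum_{j\in P}b_j$ lies in $|\Sigma|$, and
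$$\sum_{i\in I}p_i(v_P)\le|P|,\qquad \sum_{i\in I}h_ip_i(v_P)<\sum_{j\in P}h_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\subset I$, the two inequalities follow from the convexity of $\Delta$ and the strict convexity of $\sum h_ip_i$.

If $|\Sigma|$ is not a linear subspace, choose a short rational vector $b_0$ with $-b_0$ in the relative interior of $|\Sigma|$. Join $b_0$ to every cone in the relative boundary of $|\Sigma|$. The resulting fan fills the span of $|\Sigma|$. The new sets $P$ have the form $\sigma\cup\{0\}$, where $\sum_{i\in\sigma}b_i$ is in the relative interior of $|\Sigma|$. So (2) holds if $b_0$ is short enough and $h_0$ is large enough.

Finally, for each $b$ in a basis of a rational complement to this span, take the join with the two rays $\pm b$, giving each height $1$. The new sets $P$ have $v_P=0$.
\end{proof}

Using $\overline\Sigma$, we regard the $p_j$, $j\in J$, as Lipschitz functions on all of $N_\RR$. Write $\partial_j$ for the derivative in the direction $b_j$. Then
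\begin{equation}\label{eq:pl}
\partial_jp_i=\delta_{ij}\quad\text{on the open set }\{p_j>0\}.
\end{equation}

\subsection{The Cox ring}

Put $\ell_i=\langle-,b_i\rangle$ and $\ell=(\ell_i)_{i\in I}:M_\RR\to\RR^I$. Grade $S=k[M][x_i:i\in I]$ by $\ZZ^I$, giving $x_i$ the $i$th basis vector as its degree and the unit $\chi^m$ degree $-\ell(m)$. The stack $\bT_\Sigma$ of \cite{BCS} is the union of the charts
$$U_\tau=[\Spec S[x_j^{-1}:j\notin\tau]\,/\,\mathbb G_m^I],\qquad\tau\in\Sigma.$$
The stratum $V_\sigma$ is cut out by the $x_i$ with $i\in\sigma$, and $\partial\bT_\Sigma$ is cut out by $\prod_i x_i$.

The line bundles $\cO(a)$, $a\in\ZZ^I$, have maps $\cO(a)\to\cO(a')$ for $a\le a'$, and isomorphisms $\cO(a)\cong\cO(a+\ell(m))$ for $m\in M$. They thus form an $M$-equivariant functor on the poset $\ZZ^I$. A graded module is the same as its graded pieces together with the multiplication maps. So $E\mapsto\Hom(\cO(-),E)$ identifies
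\begin{equation}\label{eq:chart}
\QCoh(U_\tau)\cong\{M\text{-equivariant functors }(\ZZ^\tau)^\op\to D(k)\}.
\end{equation}
We view $\QCoh(U_\tau)$ as a full subcategory of $\QCoh(\bT_\Sigma)$ by pushforward, and write $\cO_\tau(a)$ for the restriction of $\cO(a)$ to $U_\tau$. By the \v Cech resolution, every object of $\QCoh(\bT_\Sigma)$ is a finite limit of objects in these subcategories. In particular the $\cO_\tau(a)$ generate under colimits and shifts.

\section{Monomials and skeleta}\label{sec:skeleta}

In this section we rescale $T$ to $M_\RR/2\pi M$, so that $e_i=\exp(\ii\langle\theta,b_i\rangle)$. We fix a small $\eps>0$, and then a large $t$. Constants in $O(\cdot)$ depend only on the fan $\overline\Sigma$ and the vectors $b_j$.

\subsection{The potential}

Write $z=\exp(x+\ii\theta)\in M\otimes\CC^\times$, and set
$$r_j=e^{\langle x,b_j\rangle-th_j},\qquad f=\sum_{i\in I}r_ie_i=\sum_{i\in I}e^{-th_i}z^{b_i},\qquad\varphi=\sum_{j\in J}r_j.$$
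We take $W=f-1$, which has Newton polytope $\Delta$ and the same fibers as $f$.

Since $\overline\Sigma$ is complete, $\varphi$ is strictly convex and superlinear in $x$. It is therefore an exhausting strictly plurisubharmonic function, and its gradient
$$u=\sum_{j\in J}r_jb_j$$
is a diffeomorphism $M_\RR\to N_\RR$. In the coordinates $(\theta,u)$, the Stein form $-d^c\varphi$ is the canonical form $\lambda=\langle u,d\theta\rangle$ on $T^*T$. Its Liouville field is the radial field $Z=\sum_jr_j\partial_j$. From now on the $r_j$ are functions of $u$. Put
$$R=\max\Big(1,\sum_{i\in I}r_i\Big),\qquad\Omega=\{\varphi\le2\}.$$

\begin{lemma}\label{lem:monomials}
For $\eps$ small and $t$ large enough in terms of $\eps$:
\begin{enumerate}
\item $r_j=p_j+O(\eps^2R)$ everywhere;
\item $r_j(\partial_jr_i-\delta_{ij})=O(\eps)$ on $\Omega$;
\item $df\ne0$ where $|f|\ge1$, and where $\varphi\ge2|f|\ge2$ the restriction of $\varphi$ to a fiber of $f$ has no critical point.
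\end{enumerate}
\end{lemma}

\begin{proof}
For $P$ as in Lemma \ref{lem:complete} there is a constant $\gamma_P>0$ with
$$\prod_{j\in P}r_j=e^{-t\gamma_P}\prod_{i\in I}r_i^{p_i(v_P)}\le e^{-t\gamma_P}R^{|P|}.$$
So for large $t$, at every point, the set $\sigma=\{j:r_j>\eps^2R\}$ contains no such $P$. That is, $\sigma$ is a cone of $\overline\Sigma$. Since $u=\sum_{j\in\sigma}r_jb_j+O(\eps^2R)$, we get (1). The $b_j$ with $j\in\sigma$ are linearly independent, so also
\begin{equation}\label{eq:independent}
\sum_jv_jb_j=0\quad\Longrightarrow\quad\max_j|v_j|=O\big(\max_{j\notin\sigma}|v_j|\big).
\end{equation}

For (2), let $H=\partial u/\partial x=\sum r_jb_j\otimes b_j$. Then $r_j\partial_jr_i=r_ir_jH^{-1}(b_i,b_j)$. From $H\ge r_jb_j\otimes b_j$ we get $r_jH^{-1}(b_j,b_j)\le1$, so $|r_j\partial_jr_i|\le\sqrt{r_ir_j}$ by Cauchy--Schwarz. This proves (2) when $i\notin\sigma$. Differentiating $u=\sum r_ib_i$ gives $\sum_ir_j(\partial_jr_i-\delta_{ij})b_i=0$, and \eqref{eq:independent} proves (2) for all $i$.

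For (3), put $w_j=r_je_j$ for $j\in I$ and $w_j=0$ otherwise. In logarithmic coordinates $df=\sum w_jb_j$ and $2\partial\varphi=\sum r_jb_j$. As $|f|\ge1$, we have $R=\sum|w_j|\le\varphi$. So $df\neq0$ by \eqref{eq:independent}. At a critical point on a fiber, $\sum(r_j-\mu w_j)b_j=0$ for some $\mu\in\CC$, and hence
$$r_j=\mu w_j+O\big(\eps^2R(1+|\mu|)\big)\quad\text{for all }j.$$
Taking the largest $|w_j|$ shows $|\mu|=1+O(\eps^2)$. Summing over $j$ then gives $\varphi=\mu f+O(\eps^2\varphi)$, so $\varphi<2|f|$.
\end{proof}

By (3), the Stein domains $f^{-1}(c)\cap\{\varphi\le2|c|\}$, for $|c|\ge1$, form a smooth family, and each contains all critical points of $\varphi$ on its fiber. We let $F_W$ be any one of these fibers, with the Liouville structure completing this domain.

\begin{remark}
Neither the potential nor the bound $|c|\geq1$ matters. All but finitely many fibers are exact symplectomorphic for their Stein structures \cite[Ch.~11]{CE}, \cite[\S4b]{Se}, and so have the same Fukaya category \cite[Thm.~1.1]{HS}.
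\end{remark}

\subsection{Turning off small monomials}

Let $L$ be a Lipschitz constant for the $p_j$. Let $\eta\geq0$ be a smooth function of integral $1$ supported in the ball of radius $\eps/4L$, and put
$$\bar p_j=\eta*\max(p_j-\eps,0).$$

\begin{lemma}\label{lem:mollify}
We have $\max(p_j-2\eps,0)\le\bar p_j\le\max(p_j-\eps/2,0)$ and $|d\bar p_j|\le L$. Where $\bar p_j=0$, also $d\bar p_j=0$. Where $\bar p_j>0$,
$$\partial_j\bar p_i=0\ \ (i\ne j),\qquad\partial_j\bar p_j>0,\qquad Z\bar p_j>0.$$
Where $p_j>2\eps$, moreover $\partial_j\bar p_j=1$.
\end{lemma}

\begin{proof}
On the ball over which we average, $p_j$ differs from its central value by at most $\eps/4$. This gives the bounds. A zero of $\bar p_j$ is a minimum. If $\bar p_j(u)>0$, then $p_j>0$ on the whole ball, and the claims about $\partial_j$ follow by differentiating under the integral and using \eqref{eq:pl}. Similarly, $Z\bar p_j(u)$ is the integral, against $\eta(v)\,dv$ and over the set where $p_j(u-v)>\eps$, of
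\[dp_j|_{u-v}(u)=p_j(u-v)+dp_j|_{u-v}(v)>3\eps/4.\qedhere\]
\end{proof}

For $s\in[0,1]$ and $|c|=1$ set
$$q_j=(1-s)r_j+s\bar p_j,\qquad f_s=\sum_{i\in I}q_ie_i,\qquad F_{s,c}=f_s^{-1}(c)\cap\Omega.$$
Thus the $F_{0,c}$ are the Stein domains above. On the compact set $\Omega$ we have
\begin{equation}\label{eq:close}
0\le q_j\le r_j,\qquad q_j=r_j+O(\eps),\qquad r_j(\partial_jq_i-\delta_{ij})=O(\eps).
\end{equation}
Indeed, these conditions are convex in $q$. They hold at $s=0$ by Lemma \ref{lem:monomials}. At $s=1$ they follow from Lemmas \ref{lem:monomials}(1) and \ref{lem:mollify}: the last expression vanishes if $p_j>2\eps$, and otherwise $r_j=O(\eps)$. Since $Z=\sum r_j\partial_j$ and $q_j\le r_j$, we deduce that on $\Omega$, up to errors $O(\eps)$,
\begin{equation}\label{eq:approx}
Zq_i\approx q_i,\qquad q_j\partial_jq_i\approx\delta_{ij}q_j,\qquad Z\varphi\approx\varphi,\qquad q_j\partial_j\varphi\approx q_j.
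\end{equation}

\begin{prop}\label{prop:family}
The $(F_{s,c},\lambda)$ form a smooth family of Liouville domains. For each $s$, radial projection embeds them in $S^*T$ as disjoint Liouville hypersurfaces, moving transversally in the Reeb direction as $\arg c$ increases.
\end{prop}

\begin{proof}
For $\zeta\in\CC$, let $X_\zeta$ be the Hamiltonian vector field of $\im(\bar\zeta f_s)$. In coordinates,
\begin{equation}\label{eq:field}
X_\zeta:\qquad\dot\theta=\sum_{j\in I}\im(\bar\zeta e_j)\,dq_j,\qquad\dot u=-\sum_{j\in I}\re(\bar\zeta e_j)\,q_jb_j.
\end{equation}
Using the identity $\re(\bar\zeta e_j)e_i-\ii\im(\bar\zeta e_i)e_j=\zeta\re(e_i\bar e_j)$, we find
$$X_\zeta f_s=-B\zeta,\qquad\text{where}\quad B=\sum_{i,j\in I}q_j\,\partial_jq_i\,\re(e_i\bar e_j).$$
By \eqref{eq:approx}, $B\approx\sum_{i\in I}q_i\ge|f_s|=1$ along $F_{s,c}$, so $B>0$ there. Therefore $f_s$ is a submersion along $F_{s,c}$, and the vectors $X_\zeta$, which form the symplectic orthogonal of the fiber, are a complement to it. So the fiber is symplectic. Its Liouville field is the projection of $Z$ along this complement:
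\begin{equation}\label{eq:liouville}
Z_F=Z+X_\zeta,\qquad\zeta=Zf_s/B.
\end{equation}
As $Zf_s\approx f_s$, this $\zeta$ satisfies $|\zeta|\le1+O(\eps)$. Hence
$$Z_F\varphi=Z\varphi-\sum_{j\in I}\re(\bar\zeta e_j)\,q_j\partial_j\varphi=\varphi-\re(\bar\zeta f_s)+O(\eps)\ge\varphi-1-O(\eps).$$
This is positive where $\varphi=2$, which proves the first assertion.

At $u=0$, Lemma \ref{lem:monomials}(1) shows that $\varphi$, and hence $f_s$, is $O(\eps^2)$. Also $Z\varphi=H^{-1}(u,u)\ge0$, so $\Omega$ is star-shaped in $u$. Where $|f_s|=1$ in $\Omega$ we have $Z|f_s|\approx1$. Thus a ray meets $\{|f_s|=1\}\cap\Omega$ at most once, and transversally. So this set embeds in $S^*T$, and $\lambda$ is a contact form on it. Along $F_{s,c}$, the Reeb field is a positive multiple of the Hamiltonian field of $|f_s|$, which is $X_{-\ii c}$. Since $X_{-\ii c}f_s=\ii Bc$, it increases $\arg f_s$.
\end{proof}

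\subsection{The skeleton}

At $s=1$ the matrix $(q_j\partial_jq_i)$ is exactly diagonal, and we no longer need to estimate.

\begin{theorem}\label{thm:skeleton}
The skeleton of $F_{1,c}$ is $F_{1,c}\cap\LL^c$, and its image in $S^*T$ is $\Lambda^c$.
\end{theorem}

\begin{proof}
Put $\alpha_j=Z\bar p_j$ and $\beta_j=\bar p_j\partial_j\bar p_j$. By Lemma \ref{lem:mollify}, both are positive where $\bar p_j>0$ and zero elsewhere. In \eqref{eq:liouville} we have $B=\sum_{i\in I}\beta_i$ and $\zeta=B^{-1}\sum_{i\in I}\alpha_ie_i$.

Consider $\psi=\sum_{j\in J}\bar p_j$. On $F_{1,c}$ we have $\psi\ge|f_1|=1$, with equality exactly when
\begin{equation}\label{eq:aligned}
j\in I\ \text{ and }\ e_j=c\qquad\text{for every }j\text{ with }\bar p_j>0.
\end{equation}
By \eqref{eq:field}, $X_\zeta\psi=-\sum_{j\in I}\beta_j\re(\bar\zeta e_j)$. Therefore
$$Z_F\psi=\sum_{j\notin I}\alpha_j+\frac1B\sum_{i,j\in I}\alpha_i\beta_j\big(1-\re(e_i\bar e_j)\big).$$
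This is nonnegative, and it vanishes on $F_{1,c}$ exactly where \eqref{eq:aligned} holds. By compactness, every point with $\psi>1$ flows out of $F_{1,c}$. So \eqref{eq:aligned} holds along the whole forward orbit of any point of the skeleton.

Where \eqref{eq:aligned} holds, $\zeta=\rho c$ with $\rho>0$, and \eqref{eq:field} gives
$$Z_F:\qquad\dot\theta=0,\qquad\dot u=\sum_j(p_j-\rho\bar p_j)\,b_j.$$
Only the $j$ with $p_j>0$ contribute to the sum. So $\dot u$ is tangent to the open cone containing $u$, and $\dot p_j=p_j-\rho\bar p_j$.

Suppose a point of the skeleton is not in $\LL^c$. By Lemma \ref{lem:complete}(1), there is a $j$ with $p_j>0$ for which $j\notin I$ or $e_j\ne c$. As $\theta$ is constant along the orbit, \eqref{eq:aligned} forces $\bar p_j=0$ for all time. Then $p_j$ grows exponentially, which is impossible in $\Omega$.

Conversely, \eqref{eq:aligned} holds on $\LL^c$. By the last display, $Z_F$ is tangent to each piece $\{e_i=c,\ i\in\sigma\}\times\sigma^\circ$, so it preserves the closed set $F_{1,c}\cap\LL^c$. On this set $\varphi\approx\psi=1$, so it avoids the boundary and lies in the skeleton. Finally, along a ray of $\LL^c$ we have $f_1=c\psi$, and inside $\Omega$ the function $\psi$ runs from $0$ to $2-O(\eps)$. So every such ray meets $F_{1,c}$.
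\end{proof}

\section{Bondal's correspondence}\label{sec:ccc}

In this section the $b_i$ may be any lattice vectors generating the rays of $\Sigma$; later we will take $2b_i$. Write $\LL_\Sigma=\LL^1$, and $\LL_\tau$ for the part contributed by the faces of $\tau$. Let $\pi:M_\RR\to T$ be the projection, and $\Sh_\LL(T)$ the category of complexes of sheaves with microsupport in $\LL$.

We use three standard facts from \cite{KS}, for unbounded complexes as in \cite[\S4]{GPS3}. Here $\tau\subset N_\RR$ is a closed convex cone and $\tau^\vee$ is its dual.
\begin{itemize}
\item[(S1)] If $\ms(\cF)\subset M_\RR\times\tau$ and $Q$ is open and convex, then $\Gamma(Q-\tau^\vee,\cF)\to\Gamma(Q,\cF)$ is an isomorphism \cite[3.5.3, 5.2.3]{KS}.
\item[(S2)] $\ms(k_{\tau^\vee})=\{(v,\xi)\in\tau^\vee\times\tau:\langle v,\xi\rangle=0\}$ \cite[\S5.3]{KS}.
\item[(S3)] The convolution of sheaves $\cF,\cG$ on $T$ has microsupport in the set of $(\theta+\theta',\xi)$ with $(\theta,\xi)\in\ms(\cF)$ and $(\theta',\xi)\in\ms(\cG)$ \cite[5.4.1, 5.4.4]{KS}.
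\end{itemize}

\subsection{The equivalence}

The hyperplanes $\ell_i\in\ZZ$ cut $M_\RR$ into convex cells. A sheaf constructible with respect to these cells is a functor on their poset. The vector $\lfloor\ell\rfloor\in\ZZ^I$ is constant on each cell, and can only decrease on passing to an adjacent cell of larger dimension. So for $E\in\QCoh(\bT_\Sigma)$, the formula
$$\kappa(E)_\theta=\Hom\big(\cO(\lfloor\ell(\theta)\rfloor),E\big)$$
defines an $M$-equivariant sheaf on $M_\RR$, that is, a sheaf on $T$. The functor $\kappa$ preserves colimits.

\begin{theorem}[\cite{Ku}]\label{thm:ccc}
The functor $\kappa$ is an equivalence $\QCoh(\bT_\Sigma)\to\Sh_{\LL_\Sigma}(T)$. In particular, as $\bT_\Sigma$ is smooth, it identifies $\Coh(\bT_\Sigma)$ with the compact objects.
\end{theorem}

\begin{proof}
\emph{One cone.} A sheaf on $M_\RR$ with microsupport in $\pi^{-1}\LL_\tau$ is pulled back from $\RR^\tau$ along $(\ell_i)_{i\in\tau}$, and is constructible for the integer grid there. By (S1), it is constant on the half-open cubes $a+[0,1)^\tau$. It is thus given by a functor $(\ZZ^\tau)^\op\to D(k)$. Conversely, the sheaf given by such a functor is a colimit of shifted constant sheaves on orthants $\prod(-\infty,a_i)$, and so has the required microsupport. Comparing with \eqref{eq:chart}, we see that $\kappa$ restricts to an equivalence $\QCoh(U_\tau)\to\Sh_{\LL_\tau}(T)$. By the \v Cech resolution, $\kappa$ takes values in $\Sh_{\LL_\Sigma}(T)$.

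\emph{Full faithfulness.} It is enough to consider $\Hom(\cO_\tau(a),E)$ with $E\in\QCoh(U_{\tau'})$. Listing monomials shows that
$$\kappa(\cO_\tau(a))=\pi_!k_{Q_\tau},\qquad Q_\tau=\{\ell_i<a_i+1\text{ for }i\in\tau\}.$$
Put $\sigma=\tau\cap\tau'$. The restriction map $\cO_\tau(a)\to\cO_\sigma(a)$ is an isomorphism over $U_{\tau'}$, so it induces an isomorphism on $\Hom(-,E)$. On $\Hom(\kappa(-),\kappa(E))$ it induces
$$\Gamma(Q_\sigma,\pi^*\kappa(E))\to\Gamma(Q_\tau,\pi^*\kappa(E)).$$
This is an isomorphism by (S1), because $\tau^\vee+\tau'^\vee=\sigma^\vee$ gives $Q_\tau-\tau'^\vee=Q_\sigma$. We may therefore replace $\tau$ by $\sigma$. Now both objects lie in $\QCoh(U_{\tau'})$, where $\kappa$ is fully faithful.

\emph{Essential surjectivity.} Let $n=\operatorname{rank}M$. Using the cones of the complete fan $\overline\Sigma$, form the cellular complex
$$k_{M_\RR}\to\bigoplus_{\dim\tau=1}k_{\tau^\vee}\to\cdots\to\bigoplus_{\dim\tau=n}k_{\tau^\vee}.$$
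Regard $\overline\Sigma$ as a triangulation of $S^{n-1}$. The stalk at $v$ computes the reduced cohomology of the full subcomplex on the vertices with $\langle v,b_j\rangle\ge0$. For $v=0$ this is the whole sphere. For $v\ne0$ it is contractible: the hemisphere $\langle v,-\rangle\ge0$ deformation retracts onto it by shrinking the other coordinates $p_j$ to zero. So the complex is a shift of $k_{\{0\}}$, the unit for convolution.

Thus any $\cF\in\Sh_{\LL_\Sigma}(T)$ is a finite iterated cone of shifts of the convolutions $\cF*\pi_!k_{\tau^\vee}$. By (S2), the microsupport of $\pi_!k_{\tau^\vee}$ lies in the union of $\pi(\sigma^\perp)\times\sigma$ over the faces $\sigma$ of $\tau$; this union is closed since $\tau$ is rational. Translation by $\sigma^\perp$ preserves the part of $\LL_\Sigma$ over $\sigma$. So by (S3), the convolution lies in $\Sh_{\LL_{\tau'}}(T)$, where $\tau'=\tau\cap|\Sigma|$ is a cone of $\Sigma$ by Lemma \ref{lem:complete}(1). By the first step, it is in the image of $\kappa$.
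\end{proof}

\subsection{Linking disks}

Let $(\theta,\xi)\in\LL_\Sigma$ with $\xi\in\sigma^\circ$, $\sigma\ne0$, and lift $\theta$ to $M_\RR$. This is a smooth point exactly when $\ell_j(\theta)\notin\ZZ$ for every $j\notin\sigma$ such that $\sigma\cup\{j\}$ is a cone.

\begin{lemma}\label{lem:linking}
Up to shift, the microstalk of $\kappa(E)$ at such a point is naturally $\Hom(\cO_{V_\sigma}(a),E)$, where $a=\lfloor\ell(\theta)\rfloor$.
\end{lemma}

\begin{proof}
Both functors vanish if $E$ is pushed forward from $\bT_\Sigma\setminus V_\sigma$, since then $\ms(\kappa(E))$ misses $T\times\sigma^\circ$. We may therefore replace $E$ by its localization at all $x_j$ whose divisors miss $V_\sigma$. Then $\Hom(\cO(a'),E)$ does not depend on the corresponding coordinates $a'_j$. For the other $j\notin\sigma$, the function $\lfloor\ell_j\rfloor$ is constant near $\theta$.

So near $\theta$, the sheaf $\kappa(E)$ is pulled back from $\RR^\sigma$, and is constant on half-open orthants. Its microstalk is the total fiber of the cube of its values $\Hom(\cO(a-\mathbf 1_P),E)$, where $P\subset\sigma$ and $\mathbf 1_P$ is the indicator vector. The cube of the $\cO(a-\mathbf 1_P)$ is the Koszul resolution of $\cO_{V_\sigma}(a)$.
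\end{proof}

\section{The square root of the boundary}\label{sec:root}

Let $\widetilde\bT$ be the smooth toric stack given by the vectors $2b_i$. Its Cox ring $\widetilde S=k[M][y_i]$ contains $S$, via $x_i=y_i^2$, as the part with degrees in $2\ZZ^I$. Denote its strata by $\widetilde V_\sigma$. Its mirror Legendrian $\widetilde\Lambda$ is the disjoint union of the pieces
$$\Lambda_{\sigma,\nu}=\partial_\infty\big(\{e_i=(-1)^{\nu_i}\text{ for }i\in\sigma\}\times\sigma^\circ\big),\qquad0\neq\sigma\in\Sigma,\quad\nu\in(\ZZ/2)^\sigma.$$
By (F4), Theorem \ref{thm:ccc} and Lemma \ref{lem:linking},
\begin{equation}\label{eq:doubled}
\Fuk(T^*T,\widetilde\Lambda)^\op\cong\Coh(\widetilde\bT),
\end{equation}
and, up to shift, the linking disks of $\Lambda_{\sigma,\nu}$ go to the sheaves $\cO_{\widetilde V_\sigma}(\lfloor2\ell(\theta)\rfloor)$. We call these \emph{linking sheaves}.

The ring $\widetilde S/(y_i:i\in\sigma)$ lives in degrees whose $\sigma$-coordinates are even. So a sheaf on $\widetilde V_\sigma$ is a direct sum of parts indexed by the \emph{parity} $\nu\in(\ZZ/2)^\sigma$ of their degrees. The linking sheaves of $\Lambda_{\sigma,\nu}$ have parity $\nu$.

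\subsection{Stop removal discards graded pieces}

Let $\Gamma$ be a group with $2\ZZ^I\subset\Gamma\subset\ZZ^I$. For a graded module $E$, write $E_\Gamma$ for its part with degrees in $\Gamma$. Define the stack $\bT_\Gamma$ from the $\Gamma$-graded ring $\widetilde S_\Gamma$ just as $\bT_\Sigma$ is defined from $S$, with charts obtained by inverting the $x_j$.

Say that $(\sigma,\nu)$ is \emph{retained} if $\nu\equiv\gamma|_\sigma\pmod2$ for some $\gamma\in\Gamma$, and \emph{discarded} otherwise. The union $\Lambda_\Gamma$ of the retained pieces is closed.

\begin{theorem}\label{thm:quotient}
The equivalence \eqref{eq:doubled} descends to an equivalence
$$\Fuk(T^*T,\Lambda_\Gamma)^\op\cong\Coh(\bT_\Gamma).$$
For $\Gamma'\subset\Gamma$, stop removal from $\Lambda_\Gamma$ to $\Lambda_{\Gamma'}$ corresponds to $E\mapsto E_{\Gamma'}$.
\end{theorem}

\begin{proof}
On the abelian categories of coherent sheaves, $E\mapsto E_\Gamma$ is exact. Its left adjoint, the underived $\widetilde S\otimes_{\widetilde S_\Gamma}-$, is fully faithful, since $(\widetilde S\otimes_{\widetilde S_\Gamma}G)_\Gamma=G$. So $E\mapsto E_\Gamma$ is the quotient by the Serre subcategory $\mathcal B=\{E:E_\Gamma=0\}$ \cite[III.2]{Ga}. The bounded derived category of a Serre quotient is the Verdier quotient by the complexes with cohomology in the subcategory \cite[Thm.~3.2]{Mi}. Hence $\Coh(\bT_\Gamma)$ is the quotient of $\Coh(\widetilde\bT)$ by the thick subcategory generated by $\mathcal B$.

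By (F2), $\Fuk(T^*T,\Lambda_\Gamma)^\op$ is the quotient by the thick subcategory $\mathcal D$ generated by the linking sheaves of the discarded pieces. Both assertions follow if these two subcategories agree. Every sheaf on $\widetilde V_\sigma$ of discarded parity lies in $\mathcal B$, which gives one inclusion.

For the other, we show by descending induction on $\sigma$ that every $E\in\mathcal B$ which is a sheaf on $\widetilde V_\sigma$ lies in $\mathcal D$. The case $\sigma=0$ is what we want. Let $O_\sigma\subset\widetilde V_\sigma$ be the open orbit, where the $y_j$ with $j\notin\sigma$ are invertible. If $E$ vanishes on $O_\sigma$, it has a finite filtration by sheaves on smaller strata. These lie in $\mathcal B$, so $E\in\mathcal D$ by induction. In general, we may assume that $E$ has a single parity $\nu$.

Suppose $(\sigma,\nu)$ is retained. Over $O_\sigma$, multiplication by the units $y_j$ moves any degree of parity $\nu$ into $\Gamma$. Since $E_\Gamma=0$, the sheaf $E$ vanishes on $O_\sigma$, and we are done.

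Suppose $(\sigma,\nu)$ is discarded. Sheaves on $O_\sigma$ are $\ZZ^\sigma$-graded modules over $k[M]$. They form a finite product of copies of the modules over the regular ring $k[M\cap\sigma^\perp]$. So the parity $\nu$ part of $\Coh(O_\sigma)$ is generated by the line bundles $\cO(a)$, $a\in\ZZ^\sigma$, with $a\equiv\nu$. Each is the restriction of a linking sheaf: take $\theta$ generic among the solutions of $2\ell_i(\theta)=a_i$, $i\in\sigma$. Now $\Coh(O_\sigma)$ is the quotient of $\Coh(\widetilde V_\sigma)$ by the complexes vanishing on $O_\sigma$. Thus $E$ lies in the thick subcategory generated by linking sheaves of $\Lambda_{\sigma,\nu}$ and by sheaves of parity $\nu$ vanishing on $O_\sigma$. The latter lie in $\mathcal B$, and so in $\mathcal D$.
\end{proof}

\subsection{The kernel}

We need two choices of $\Gamma$. For $\Gamma=2\ZZ^I$ we get $\Lambda_\Gamma=\Lambda^+$ and $\bT_\Gamma=\bT_\Sigma$. For $\Gamma=2\ZZ^I+\ZZ\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, the retained parities are the constant ones. So $\Lambda_\Gamma=\Lambda^+\sqcup\Lambda^-$, and
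$$\widetilde S_\Gamma=S[y]\big/\Big(y^2-\prod_ix_i\Big),\qquad y=\prod_iy_i.$$
Thus $\bT_\Gamma$ is the root stack $Y$. Call a degree in $\Gamma$ even if it lies in $2\ZZ^I$, and odd otherwise. Theorem \ref{thm:quotient} gives the right square in the proof of Theorem \ref{main}, and it remains only to compute a kernel.

\begin{prop}\label{prop:odd}
The kernel of the even part functor $\Coh(Y)\to\Coh(\bT_\Sigma)$ is equivalent to $\Coh(\partial\bT_\Sigma)$.
\end{prop}

\begin{proof}
Let $\iota:Y_0\to Y$ be the Cartier divisor $y=0$. Its ring $S/(\prod x_i)$ lives in even degrees. So $\Coh(Y_0)$ is the product of an even and an odd copy of $\Coh(\partial\bT_\Sigma)$. For odd $E$ and $E'$, the first term of the triangle
$$E(-\mathbf 1)[1]\to\iota^*\iota_*E\to E$$
is even. Therefore
$$\Hom(\iota_*E,\iota_*E')=\Hom(\iota^*\iota_*E,E')=\Hom(E,E'),$$
and $\iota_*$ embeds the odd copy in the kernel. Conversely, the cohomology sheaves of an object of the kernel are odd. They are killed by the odd element $y$, so they lie in the image of this embedding, and hence so does the object.
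\end{proof}

\end{document}
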